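\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\Ad{{\rm Ad}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Der{{\rm Der}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}
\newcommand\charc{{\rm char}}

\begin{document}

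\title{On automorphisms of equivariant compactifications\\ of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a connected algebraic group $G$ over a perfect field is the connected automorphism group scheme of a normal projective equivariant compactification of $G$ itself, unless it belongs to one of three explicit families of commutative groups. In characteristic $0$, and over algebraically closed fields of any characteristic, the compactification can be chosen smooth. The groups of the three families cannot be realized on any normal projective variety of dimension at most $\dim(G)$.
\end{abstract}

\section{Introduction and statement of the results}

Sharpening a theorem of Winkelmann \cite{Wi}, Kan showed that a connected real Lie group of dimension $n$ is the automorphism group of a Stein manifold of complex dimension $n$ (see \cite{Kan}). Brion obtained an algebraic analogue in \cite{Br}, in which the dimension is at least doubled. We shall decide when the dimension can be kept equal to $n$, and more precisely when a group can be realized on one of its own compactifications. Let us first fix the terminology.

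The base field $k$ is perfect, with algebraic closure $\bar k$. Varieties are separated, geometrically integral and of finite type. Algebraic groups are smooth, with neutral element $e$; their Lie algebras are denoted by the corresponding gothic letters. An \emph{embedding} of a connected algebraic group $G$ is a $G$-variety containing $G$, acted on by left multiplication, as an open orbit. A \emph{compactification} is a projective embedding. For a projective variety $X$, the neutral component $\Aut^o(X)$ of the automorphism group scheme is of finite type, possibly nonreduced, and its Lie algebra is the space $\Der(\cO_X)$ of vector fields (see \cite{MO}).

By \cite[Thm.~1]{Br}, every connected algebraic group of dimension $n$ is isomorphic to $\Aut^o(X)$, where $X$ is smooth of dimension $2n$ in characteristic $0$, and normal of dimension at most $2n+2$ otherwise. Brion and Schr\"oer lowered the latter dimension to $\max(2n,3)$ in \cite{BS}. They also treated imperfect fields and nonsmooth group schemes, and asked whether $X$ can be smooth in prime characteristic. Florence realized every linear group as the full automorphism group scheme of a smooth blow-up of a projective space \cite{Fl2}; for abelian varieties as full automorphism groups, see \cite{LM,BB,Fl1}. These constructions do not provide an open orbit.

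To describe the groups that have to be set aside, recall that the extensions of an abelian variety $A$ by $\bG_a$ are classified by $H^1(A,\cO_A)$, and those by $\bG_m$ by $\Pic^0(A)$ (see \cite[Chap.~VII, \S 3]{Se}).

\begin{definition}\label{def:exc}
A connected algebraic group $G$ is \emph{exceptional} if $G_{\bar k}$ is one of the following, where the trivial group counts as an abelian variety:
\begin{enumerate}
\item[(a)] the product of a semi-abelian variety with $\bG_a$;
\item[(b)] the product of an abelian variety with $\bG_m$;
\item[(c)] in characteristic $2$, an extension of an abelian variety $A$ by $\bG_a$ whose class $\eta \in H^1(A,\cO_A)$ satisfies $F\eta \in \bar k \eta$. Here $F$ is induced by the squaring map of $\cO_A$.
\end{enumerate}
\end{definition}

Exceptional groups are commutative. The linear ones are the forms of $\bG_m$ and of $\bG_m^r \times \bG_a$, where $r \geq 0$. Our main result is the following:

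\begin{theorem}\label{thm:main}
Let $G$ be a connected algebraic group of dimension $n$.
\begin{enumerate}
\item[{\rm (i)}] If $G$ is not exceptional, then it has a normal compactification $X$ such that the natural homomorphism $G \to \Aut^o(X)$ is an isomorphism of group schemes. In particular, $\dim(X) = n$.
\item[{\rm (ii)}] If $G$ is exceptional, then the least dimension of a normal projective variety $X$ such that $\Aut^o(X) \cong G$ is $n+1$.
\end{enumerate}
In both cases, $X$ may be chosen smooth if $\charc(k) = 0$ or if $k$ is algebraically closed.
\end{theorem}

The dimension $n$ in (i) cannot be lowered in general, since a semi-abelian variety of dimension $n$ acts faithfully on no variety of smaller dimension.

Linear groups are treated in Section \ref{sec:lin}, and the theorem is deduced in Section \ref{sec:gen}. The main difficulty lies with unipotent groups in prime characteristic. Resolution of singularities is not available there, and groups such as the Witt vectors have too few subgroups for a reduction to low dimension. We construct a single boundary divisor along which all nonconstant functions have deep poles, while the Maurer--Cartan form has only a shallow one. This divisor is then placed in a smooth tower of $\bP^1$-bundles.

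The construction of invariant valuations from formal curves is borrowed from Luna and Vust \cite{LV}. The fiber bundles over an abelian variety are used as in \cite[Lem.~1]{Br}. The obstruction in case (a) extends a theorem of Arzhantsev and Kotenkova \cite{AK}: in characteristic $0$, the normal embeddings of $\bG_m^r \times \bG_a$ are toric. Case (c) should be compared with Maruyama's results on elliptic ruled surfaces \cite{Ma}.

Two questions remain. We do not know whether $X$ can always be chosen smooth when $k$ has prime characteristic and is not algebraically closed. Also, we make no assertion about the group of components of $\Aut(X)$.

In characteristic $0$, the Lie algebras of vector fields on proper schemes are those of linear algebraic groups, and \cite[Cor.~1]{Br} realizes each of them in twice its dimension. Theorem \ref{thm:main} halves this, and the exceptional groups disappear:

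\begin{corollary}\label{cor:der}
Assume that $\charc(k) = 0$, and let $\fg$ be the Lie algebra of a linear algebraic group of dimension $n \geq 2$. Then $\fg \cong \Der(\cO_X)$ for some smooth projective unirational variety $X$ of dimension $n$. If $k$ is algebraically closed, $X$ may be chosen rational.
\end{corollary}

\section{The case of linear groups}\label{sec:lin}

In this section $k$ is algebraically closed. We prove:

\begin{proposition}\label{prop:lin}
Let $L$ be a connected linear algebraic group of dimension $\neq 1$.
\begin{enumerate}
\item[{\rm (i)}] If $L$ is not the product of a torus with $\bG_a$, then it has a smooth compactification $Z$ such that $\Der(\cO_Z) = \fl$.
\item[{\rm (ii)}] If $L = T \times \bG_a$ for a torus $T$, then it has a smooth compactification $Z$ such that $\Der(\cO_Z) \subset \fl \oplus k\, y\partial_y$, where $y$ is the coordinate on $\bG_a$.
\end{enumerate}
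\end{proposition}

\subsection{Reduction to solvable groups}

We shall use the following standard facts freely.

If $\pi : X \to Y$ satisfies $\pi_*\cO_X = \cO_Y$, then each vector field on $X$ induces one on $Y$. In particular, a birational morphism of normal projective varieties yields an inclusion $\Der(\cO_X) \subset \Der(\cO_Y)$. For projective varieties, $\Der(\cO_{X \times Y}) = \Der(\cO_X) \oplus \Der(\cO_Y)$. The vector fields on the blow-up of a point of a smooth variety of dimension $\geq 2$ are those that vanish at that point.

A normal quasi-projective variety acted on by a connected linear group has an ample linearized line bundle, and hence embeds equivariantly in a projective space (see \cite{Su}). It follows that the associated fiber bundles below exist and are quasi-projective (see \cite[Prop.~7.1]{MFK}).

Let $X$ be an embedding of $L$. The fields of $\fl \subset \Der(\cO_X)$ are right invariant and trivialize the tangent bundle of $L$. Thus each $\xi \in \Der(\cO_X)$ determines a morphism
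\[ f_\xi : L \longrightarrow \fl, \qquad f_\xi = \theta(\xi), \]
where $\theta = dx\, x^{-1}$ is the right invariant Maurer--Cartan form. We have $\xi \in \fl$ if and only if $f_\xi$ is constant. Let $\Lambda(X)$ be the set of $g \in L(k)$ such that every vector field on $X$ that vanishes at $e$ also vanishes at $g$.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[{\rm (i)}] $\Lambda(X)$ is a subgroup of $L(k)$, and each $f_\xi$ is invariant under right multiplication by $\Lambda(X)$. In particular, $\Der(\cO_X) = \fl$ if and only if $\Lambda(X) = L(k)$.
\item[{\rm (ii)}] Let $H \subset L$ be a closed connected subgroup and $W$ a normal compactification of $H$. Assume that $L \times^H W$ is an open subembedding of $X$. Then every vector field on $X$ that vanishes at $e$ is tangent to $W$. In particular, $\Lambda(W) \subset \Lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
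(i) Subtracting an element of $\fl$ from $\xi$, we see that $g \in \Lambda(X)$ if and only if $f_\xi(g) = f_\xi(e)$ for all $\xi$. For $h \in L(k)$, the map $x \mapsto \Ad(h)^{-1} f_\xi(hx)$ comes from a translate of $\xi$. So this condition is equivalent to $f_\xi(hg) = f_\xi(h)$ for all $\xi$ and $h$.

(ii) Such a field induces a vector field on $L/H$ that vanishes at the base point. Hence it preserves the ideal of the fiber at that point, which is $W$.
\end{proof}

Assume that Proposition \ref{prop:lin} holds for solvable groups, and let $L$ be nonsolvable. A Borel subgroup $B$ of $L$ is not nilpotent (see \cite[11.5]{Bo}), so assertion (i) of the proposition applies to $B$. Let $W$ be the resulting compactification. Then $Z := L \times^B W$ is a smooth compactification of $L$. By Lemma \ref{lem:lambda}, each $f_\xi$ factors through the projective variety $L/B$, and hence is constant.

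So we may assume that $L$ is solvable. We write
\[ L = B = U \rtimes T, \qquad m := \dim(U), \]
where $U$ is unipotent and $T$ is a torus. There is a chain
\begin{equation}\label{eq:chain}
U = U_0 \supset U_1 \supset \cdots \supset U_m = \{e\}
\end{equation}
of closed connected normal subgroups of $B$ with $U_{i-1}/U_i \cong \bG_a$ (see \cite[10.6]{Bo}). Intersecting and multiplying with any given closed connected normal subgroup of $B$ contained in $U$, we may arrange that this subgroup occurs in the chain.

\subsection{Proof of Proposition \ref{prop:lin} when $m \leq 1$}\label{subsec:small}

For $d \geq 0$, let $H_d$ be the group of transformations $(x,y) \mapsto (ax, a^d y + b)$ of the plane, where $a \in \bG_m$ and $b \in \bG_a$. Thus $H_0 = \bG_m \times \bG_a$.

\begin{lemma}\label{lem:surf}
If $H$ is $\bG_m^2$, $\bG_a^2$, or $H_d$ with $d \geq 1$, then $H$ has a smooth compactification $S$ with $\Der(\cO_S) = \fh$. If $H = H_0$, then it has one with $\Der(\cO_S) = \fh \oplus k\, y\partial_y$.
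\end{lemma}

\begin{proof}
In each case we start from the compactification $\bP^1 \times \bP^1$, with coordinates $x,y$. For $\bG_m^2$, it suffices to blow up $(0,0)$ and $(\infty,\infty)$.

For the other groups, let $C_1$ be the exceptional curve over $(\infty,\infty)$. Let $C_{j+1}$ be the exceptional curve over the point where $C_j$ meets the strict transform of $y = \infty$. All these centers are fixed points. Along $C_j$, the functions $x$ and $y$ have poles of order $1$ and $j$, and $y/x^j$ restricts to a coordinate on $C_j$. Let $c_j \in C_j$ be the point where this coordinate equals $1$. The field $\alpha x \partial_x + \beta y \partial_y$ vanishes at $c_j$ if and only if $\beta = j\alpha$.

For $H_d$, blow up $(0,\infty)$ and $(\infty,\infty)$. The remaining fields are spanned by $\partial_y$, $x\partial_x$ and $y\partial_y$, that is, by $\fh$ and $y\partial_y$. If $d \geq 1$, then $H_d$ fixes $C_d$ pointwise, and blowing up $c_d$ removes $y\partial_y$.

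For $\bG_a^2$, the fields that remain after blowing up $(\infty,\infty)$ are spanned by $\fh$, $x\partial_x$ and $y\partial_y$. The group fixes $C_1$ and $C_2$ pointwise. Blowing up $c_1$ and $c_2$ imposes $\beta = \alpha = 2\alpha$, so that $\alpha = \beta = 0$.
\end{proof}

Let $m \leq 1$ and $\dim(B) \geq 2$. Choosing a suitable basis of the character group of $T$, we may write $B = H \times \bG_m^j$, where $H$ is $\bG_m^2$ or some $H_d$. The factors $\bG_m$ can be added one at a time. Indeed, let $W$ be a smooth compactification of a nontrivial connected solvable linear group, and $w \in W$ a fixed point. The vector fields on the blow-up of $W \times \bP^1$ at $(w,0)$ and $(w,\infty)$ lie in $\Der(\cO_W) \oplus \Lie(\bG_m)$. This proves Proposition \ref{prop:lin} when $m \leq 1$.

Since $y\partial_y$ vanishes along $T$, the compactification $Z$ just obtained satisfies in all cases
\begin{equation}\label{eq:T}
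T(k) \subset \Lambda(Z).
\end{equation}

\subsection{Proof of Proposition \ref{prop:lin} in characteristic $0$}

Let $m \geq 2$ and $\charc(k) = 0$. We use equivariant resolution of singularities (see \cite[Prop.~3.9.1, Thm.~3.36]{Ko}). Choose a smooth compactification $Z$ of $B$ for which $\dim \Der(\cO_Z)$ is minimal.

For any normal compactification $Z'$, a resolution $Z''$ of the closure of $B$ in $Z \times Z'$ satisfies $\Der(\cO_{Z''}) \subset \Der(\cO_Z) \cap \Der(\cO_{Z'})$. By minimality, $\Der(\cO_Z) \subset \Der(\cO_{Z'})$, and hence $\Lambda(Z') \subset \Lambda(Z)$. Now let $W$ be a smooth compactification of a closed connected subgroup $H \subset B$. Then $B \times^H W$ is open in some $Z'$, and Lemma \ref{lem:lambda} yields $\Lambda(W) \subset \Lambda(Z)$.

Every element of $\fu$ lies in a commutative subalgebra of dimension $2$, since $\fu$ has a nontrivial center and $m \geq 2$. So $U$ is a union of subgroups isomorphic to $\bG_a^2$, and Lemma \ref{lem:surf} gives $U(k) \subset \Lambda(Z)$. If $T$ is nontrivial, then (\ref{eq:T}) applied to $H = U_{m-1} \rtimes T$ gives $T(k) \subset \Lambda(Z)$. Thus $\Lambda(Z) = B(k)$. \qed

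\subsection{Proof of Proposition \ref{prop:lin} in prime characteristic}

Let $m \geq 2$ and $\charc(k) = p > 0$. By an \emph{$\bA^1$-bundle} we mean a Zariski locally trivial fibration with fiber $\bA^1$. The next lemma will replace resolution of singularities.

\begin{lemma}\label{lem:ext}
Let $Y$ be a smooth projective $B$-variety, $\Omega \subset Y$ the complement of a $B$-stable divisor $D$, and $\Omega' \to \Omega$ an equivariant $\bA^1$-bundle. Then $\Omega'$ is the complement of a $B$-stable divisor in an equivariant $\bP^1$-bundle $Y' \to Y$.
\end{lemma}

\begin{proof}
The automorphisms of the affine line over a reduced base are affine. So the functions on $\Omega'$ of degree $\leq 1$ along the fibers form a linearized sheaf $\cE$, lying in an exact sequence
\[ 0 \longrightarrow \cO_\Omega \longrightarrow \cE \longrightarrow \cM \longrightarrow 0 \]
with $\cM$ invertible. As the inclusion $j : \Omega \to Y$ is affine, this sequence stays exact under $j_*$.

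Every linearized quasi-coherent sheaf on $Y$ is the union of its coherent linearized subsheaves (see \cite[Lem.~1.4]{Th}). Take such a subsheaf of $j_*\cM$ that restricts to $\cM$. Its double dual $\bar\cM \subset j_*\cM$ is invertible, since $Y$ is smooth. The preimage of $\bar\cM$ in $j_*\cE$ contains a coherent linearized subsheaf $\cF$ that maps onto $\bar\cM$. For $a \gg 0$ we have $\cF \cap j_*\cO_\Omega \subset \cO_Y(aD)$. Then $\bar\cE := \cF + \cO_Y(aD)$ is an extension of $\bar\cM$ by $\cO_Y(aD)$. So it is locally free and linearized, and it restricts to $\cE$.

Put $Y' := \bP(\bar\cE)$. The complement of $\Omega'$ consists of the preimage of $D$ and the section defined by $\bar\cM$.
\end{proof}

Let $\Phi \subset U$ be the subgroup generated by the commutators and the $p$-th powers. It is closed, connected and normal in $B$, and $U/\Phi$ is a vector group. Choose the chain (\ref{eq:chain}) so that $\Phi = U_l$ for some $l$. Each $U/U_i \to U/U_{i-1}$ is a torsor under a central subgroup $\bG_a$. Trivializing these torsors yields coordinates $x_1,\ldots,x_m$ on $U$ such that
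\begin{equation}\label{eq:law}
x_i(uu') = x_i(u) + x_i(u') + P_i(u,u'),
\end{equation}
where $P_i$ is a polynomial in the coordinates of index $< i$, and $P_1 = 0$. For $i \leq l$ the extension splits, so we may take $x_i$ to be a homomorphism. Every homomorphism $U \to \bG_a$ is then a linear combination of the $x_i^{p^j}$, where $i \leq l$ and $j \geq 0$.

Put $U' := U/U_2$. The action of $B$ on $B/TU_1 \cong \bA^1$ extends to $\bP^1$. Lemma \ref{lem:ext}, applied to $B/TU_2 \to B/TU_1$, yields a ruled $B$-surface $S_0$ that contains $B/TU_2 \cong U'$ as an open orbit. We now come to the key step.

\begin{lemma}\label{lem:wild}
There exist a surface $S$, obtained from $S_0$ by a nonempty sequence of blow-ups of $U$-fixed points, and a tower of $U$-equivariant $\bA^1$-bundles $V_m \to \cdots \to V_2$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $V_2$ is obtained from $S$ by removing all components of $S \setminus U'$ except the last exceptional curve $C$.
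\item[{\rm (ii)}] Over $U'$, the tower restricts to $U = U/U_m \to \cdots \to U/U_2$.
\item[{\rm (iii)}] $\Der(\cO_{V_m}) = \fu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of constants.} Define $\beta : \bA^1 \to U$ by $\beta(s) := (s^{N_1},\ldots,s^{N_m})$, where $1 = N_1 < N_2 < \cdots < N_m$ are prime to $p$. By (\ref{eq:law}), we may choose the $N_i$ successively so large that
\begin{equation}\label{eq:lead}
x_i(u\beta(s)) = s^{N_i} + (\text{terms of degree} \leq N_i - 2 \text{ in } s) \qquad (i \geq 2),
\end{equation}
as polynomials in $u$ and $s$. Also, $x_1(u\beta(s)) = s + x_1(u)$.

The coordinates of $\beta(s)\beta(s')^{-1}$ are polynomials divisible by $s - s'$. Let $r$ be an integer prime to $p$ that bounds their degrees. Let $q$ be a large power of $p$ with $q \equiv 1 \pmod r$. In the rest of the proof, \emph{bounded} means bounded independently of $q$.

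We note the following for any discrete valuation $v$ of a field containing $k$:
\begin{equation}\label{eq:int}
\text{if } v(\tau) = 1 \text{ and } v(\tau'/\tau - 1) \geq r, \text{ then }
\beta(\tau^{-q})\beta(\tau'^{-q})^{-1} \text{ has integral coordinates.}
\end{equation}
Indeed, $v(\tau^{-q} - \tau'^{-q}) = q\, v(\tau^{-1} - \tau'^{-1}) \geq q(r-1)$, and the cofactors of $s-s'$ have degree at most $r - 1$.

\smallskip
\emph{Step 2: a valuation of $K := k(U') = k(x_1,x_2)$.} Let $\kappa$ be another copy of $k(U')$, and $g \in U'(\kappa)$ the generic point. Let $\alpha(t) \in U'$ have coordinates $(t^{-r},0)$, and write $\beta$ also for its image in $U'$. The point
\[ g\, \alpha(t)\, \beta(t^{-q}) \in U'(\kappa(t)) \]
defines an inclusion $K \subset \kappa(t) \subset \kappa((t))$. It is $U$-equivariant, where $U$ acts on $g$ by left translation and fixes $t$. So the order in $t$ restricts to a $U$-invariant valuation $v$ of $K$. We denote its ring by $R_2$.

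We claim that there exists
\begin{equation}\label{eq:tau}
\tau \in K \cap (t + t^{r+1}\kappa[[t]]).
\end{equation}
It suffices to find $\tau$ in the closure $\hat K$ of $K$ in $\kappa((t))$. Put $N := N_2$. The coordinates of $g\alpha(t)$ do not depend on $q$. So for $q$ large, (\ref{eq:lead}) gives
\[ x_1 \in t^{-q} + t^{-r} + \kappa, \qquad x_2 \in t^{-qN}(1 + t^q\kappa[[t]]). \]
Since $p \nmid N$, the element $w := x_1 (x_2/x_1^N)^{1/N}$ lies in $\hat K$ by the binomial series. It is the $N$-th root of $x_2$ with leading term $t^{-q}$, so $w \in t^{-q} + \kappa[[t]]$. Hence $x_1 - w \in t^{-r} + \kappa[[t]]$, and
\[ (x_1 - w)^{(q-1)/r}\, w^{-1} \in t + t^{r+1}\kappa[[t]]. \]
This proves the claim. In particular, $v(\tau) = 1$, and $v(u^*\tau/\tau - 1) \geq r$ for all $u \in U(k)$.

The extension $\kappa(t)/K$ has transcendence degree $1$, so the residue extension has transcendence degree at most $1$. Thus the residue field of $v$ is transcendental over $k$. By a lemma of Zariski (see \cite[Lem.~2.45]{KM}), blowing up the successive centers of $v$ leads from $S_0$ to a surface $S$ on which the center is a curve $C$. These centers are $U$-fixed points. At least one blow-up occurs, since $v(x_1) = -q$ while $x_1$ has at most simple poles on $S_0$. So $C \cong \bP^1$ is the last exceptional curve.

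The field $k(C)$ embeds equivariantly in $\kappa$, whose $U$-invariants are constant. Hence $C$ consists of an open $U$-orbit and a fixed point. It meets the rest of $S \setminus U'$ exactly at that point. With $V_2$ as in (i), it follows that $V_2 \setminus U'$ is a single orbit.

\smallskip
\emph{Step 3: the tower.} Let $x \in U(k(U))$ be the generic point, and put
\[ y := x\, \beta(\tau^{-q})^{-1} \in U(k(U)). \]
By (\ref{eq:law}), the $i$-th coordinate $y_i$ of $y$ is the sum of $x_i$ and a polynomial in $x_1,\ldots,x_{i-1},\tau^{-1}$. The image of $y$ in $U'(K)$ is the product of $g\alpha(t)$ with $\beta(t^{-q})\beta(\tau^{-q})^{-1}$, and the latter is integral by (\ref{eq:int}) and (\ref{eq:tau}). Therefore $v(y_1), v(y_2) \geq -\rho$ for a bounded positive integer $\rho$.

For $u \in U(k)$, we have
\[ u^*y = u\, y\, c_u, \qquad c_u := \beta(\tau^{-q})\, \beta((u^*\tau)^{-q})^{-1}, \]
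and $c_u \in U(R_2)$ by (\ref{eq:int}). So $u^*y_i - y_i$ is a polynomial in $y_1,\ldots,y_{i-1}$ with coefficients in $R_2$. Its degree is at most some $d \geq 1$ that depends only on the group law. Put
\[ z_i := \tau^{d^i\rho} y_i, \qquad R_i := R_2[z_3,\ldots,z_i]. \]
Then $z_1, z_2 \in R_2$. For $i \geq 3$, we obtain $u^*z_i \in R_2^\times z_i + R_{i-1}$. Thus the polynomial rings $R_i$ are stable under $U(k)$.

Let $\cR_i$ be the subsheaf of the direct image of $\cO_{U/U_i}$ on $V_2$, consisting of the sections whose germ at the generic point of $C$ lies in $R_i$. It is a quasi-coherent sheaf of algebras. It is stable under $U(k)$, and hence $U$-linearized. Put $V_i := \Spec_{V_2}(\cR_i)$; then (ii) holds.

Let $W \subset V_2$ be an affine open subset that meets $C$, on which $\tau$ is an equation of $C$. We have
\[ \cO(W \cap U')[x_3,\ldots,x_i] = \cO(W)[\tau^{-1}][z_3,\ldots,z_i], \]
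and hence $\cR_i(W) = \cO(W)[z_3,\ldots,z_i]$. The translates of $W$ cover $V_2 \setminus U'$. So each $V_i \to V_{i-1}$ is an $\bA^1$-bundle.

The complement of $U$ in $V_m$ is a prime divisor. Its valuation is $U$-invariant and extends $v$; we denote it by $v$ as well. By construction,
\begin{equation}\label{eq:y}
v(y_i) \geq -d^m\rho \qquad (1 \leq i \leq m).
\end{equation}

\smallskip
\emph{Step 4: every nonconstant $h \in \cO(U)$ satisfies $v(h) \leq -q$.} Since $x = y\beta(\tau^{-q})$, it follows from (\ref{eq:lead}) and (\ref{eq:y}) that $v(x_i) = -qN_i$ for $q$ large. As the $N_i$ are distinct and prime to $p$, the functions $x_i^{p^j}$ have pairwise distinct valuations. So the assertion holds for the nonzero homomorphisms $U \to \bG_a$.

Let $h$ be arbitrary, and consider the finite-dimensional space spanned by $1$ and the left translates of $h$. On this space, $v \geq \min(0,v(h))$. Its quotient by the constants contains a nonzero $U$-fixed vector. This vector has a representative $h'$ with $h'(e) = 0$, and $h'$ is a nonzero homomorphism. Hence $\min(0,v(h)) \leq v(h') \leq -q$.

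\smallskip
\emph{Step 5: proof of} (iii). Let $\xi \in \Der(\cO_{V_m})$. It preserves the valuation ring of $v$, so $v(\xi h) \geq v(h) - 1$ for all $h \in k(U)$. Write $\theta = \sum_i \Theta_i(x)\, dx_i$, where the $\Theta_i$ are polynomials with values in $\fu$.

The coordinates of $\beta(\tau^{-q})$ are $p$-th powers, so their differentials vanish. As $\theta$ is right invariant and $x = y\beta(\tau^{-q})$, we get $dx\, x^{-1} = dy\, y^{-1}$. Therefore
\[ f_\xi = \sum_{i=1}^m \Theta_i(y)\, \xi(y_i). \]
By (\ref{eq:y}), the components of $f_\xi$ have valuation $\geq -M$, where $M$ is bounded and does not depend on $\xi$. If $q > M$, they are constant by Step 4. Thus $\xi \in \fu$.
\end{proof}

If $T$ is trivial, then Lemmas \ref{lem:ext} and \ref{lem:wild} already yield the desired compactification. In general, we first spread out $S$ over a toric variety.

\begin{lemma}\label{lem:base}
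There exist a smooth compactification $\bar T$ of $T = B/U$, a smooth projective $B$-variety $Y$, and an equivariant morphism $\pi : Y \to \bar T$ with $\pi_*\cO_Y = \cO_{\bar T}$, such that:
\begin{enumerate}
\item[{\rm (i)}] $Y$ contains $B \times^U V_2$ and $(B/U_2) \times^T \bar T$ as open subsets that meet along $B/U_2$, and their union $\Omega_2$ is the complement of a divisor;
\item[{\rm (ii)}] for each component $D$ of $\bar T \setminus T$, two components of $\pi^{-1}(D)$ meet along a subvariety that dominates $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any smooth compactification $\bar T$, and let $Y_0 := S_0 \times \bar T$ with the diagonal action of $B$. Over $T$, this is $B \times^U S_0$. It contains $U' \times \bar T = (B/U_2) \times^T \bar T$ as an open subset.

Let $S_0 \leftarrow S_1 \leftarrow \cdots \leftarrow S$ be the blow-ups of Lemma \ref{lem:wild}. Assume that we have a smooth projective equivariant morphism $Y_j \to \bar T$ which restricts to $B \times^U S_j$ over $T$. The next center $s \in S_j$ defines a section $B \times^U \{s\}$ over $T$. The closure of this section is a compactification of $T$, so it is dominated by a smooth one, by toric resolution (see \cite[Chap.~I]{KKMS}). Replace $\bar T$ with the latter, and $Y_j$ with its pull-back. The section now extends to $\bar T$. Blowing it up yields a smooth morphism $Y_{j+1} \to \bar T$ which restricts to $B \times^U S_{j+1}$ over $T$.

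At the end of this process, the last exceptional divisor $E$ is a $\bP^1$-bundle over $\bar T$. Let $D_1,\ldots,D_a$ be the components of $\bar T \setminus T$, and $F_1,\ldots,F_a$ their preimages, which are smooth prime divisors. Blow up $E \cap F_1, \ldots, E \cap F_a$ in turn, keeping the same names for strict transforms. At each stage $E$ is unchanged, and the center is the preimage of $D_j$ in $E$, which is smooth of codimension $2$. We obtain a smooth projective variety $Y$ in which $E$ is disjoint from all the $F_j$. Moreover, $F_j$ meets the exceptional divisor over $D_j$ as required in (ii).

All the centers lie over the divisor $(S_0 \setminus U') \times \bar T$. So the complement of $U' \times \bar T$ in $Y$ is a divisor that contains $E$; let $\Delta$ be the union of its other components. Since $E$ misses the $F_j$, the part of $E$ over $\bar T \setminus T$ lies in $\Delta$. Over $T$, the complement of $\Delta$ is $B \times^U V_2$. Hence $Y \setminus \Delta = \Omega_2$.
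\end{proof}

We now complete the proof of Proposition \ref{prop:lin}. For $2 \leq i \leq m$, glue $B \times^U V_i$ and $(B/U_i) \times^T \bar T \cong (U/U_i) \times \bar T$ along $B/U_i$. This yields a tower of equivariant $\bA^1$-bundles $\Omega_m \to \cdots \to \Omega_2$. Applying Lemma \ref{lem:ext} repeatedly, we obtain a tower of $\bP^1$-bundles $Z \to \cdots \to Y$ with $\Omega_m$ open in $Z$. Thus $Z$ is a smooth compactification of $B$.

Let $\xi \in \Der(\cO_Z)$ vanish at $e$. It induces vector fields $\xi_Y$ on $Y$ and $\bar\xi$ on $\bar T$. Let $w$ be a local equation of a component $D$ of $\bar T \setminus T$. Locally, $\pi^*w$ is divisible by the product of the equations of the two components in Lemma \ref{lem:base} (ii). So $\xi_Y(\pi^*w)$ vanishes on their intersection, and hence $\bar\xi(w)$ vanishes on $D$.

Thus $\bar\xi$ is a section of the logarithmic tangent sheaf of $\bar T$, which is $\cO_{\bar T} \otimes \ft$. Since $\bar\xi$ vanishes at $e$, it is zero. In particular, $\xi$ restricts to the fiber of $Z \to \bar T$ at $e$, which contains $V_m$ as an open subset. By Lemma \ref{lem:wild} (iii), $\xi$ vanishes along $U$.

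Finally, $Z$ contains $B \times^T \bar T$. By Lemma \ref{lem:lambda} (ii), $\xi$ is tangent to the closure of $T$, which maps isomorphically onto $\bar T$. Since $\bar\xi = 0$, the field $\xi$ vanishes along $T$. So $\Lambda(Z)$ contains $U(k)$ and $T(k)$, and we conclude by Lemma \ref{lem:lambda} (i). \qed

\section{Proofs of Theorem \ref{thm:main} and of Corollary \ref{cor:der}}\label{sec:gen}

\subsection{Proof of Theorem \ref{thm:main} (i)}\label{subsec:i}

We return to a perfect field $k$. By Chevalley's theorem, $G$ is an extension of an abelian variety $A$ by a connected linear group $L$. Moreover, $G$ is generated by $L$ and its center (see \cite[Thm.~1.1.1, Prop.~3.1.1]{BSU}). In particular, $G$ is commutative if $L$ is.

Let $W$ be a normal projective variety with a faithful action of $L$. Then $X := G \times^L W$ is a normal projective variety with a faithful action of $G$, and $X$ is smooth if $W$ is. The $L$-module $\Der(\cO_W)$ defines a vector bundle $G \times^L \Der(\cO_W)$ on $A$. We denote by $h(W)$ the dimension of its space of global sections.

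\begin{lemma}\label{lem:ind}
We have $\dim \Der(\cO_X) = \dim(A) + h(W)$. If $h(W) \leq \dim(L)$, then $G \to \Aut^o(X)$ is an isomorphism. This holds in particular if $\Der(\cO_W) = \fl$.
\end{lemma}

\begin{proof}
The projection $X \to A$ induces a map $\Der(\cO_X) \to \Der(\cO_A) = \Lie(A)$. This map is surjective, since so is $\fg \to \Lie(A)$. Its kernel consists of the $\cO_A$-linear derivations, that is, of the sections of $G \times^L \Der(\cO_W)$. This gives the formula.

If $h(W) \leq \dim(L)$, then $\Aut^o(X)$ contains $G$ and has a Lie algebra of dimension at most $n$. So it is smooth of dimension $n$, and equal to $G$. Finally, the bundle $G \times^L \fl$ is trivial, because the adjoint action of $L$ on $\fl$ extends to $G$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $k$ be algebraically closed.
\begin{enumerate}
\item[{\rm (i)}] If $\dim(L) = 1$, then $h(\bP^1) > 1$ if and only if $G$ is exceptional.
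\item[{\rm (ii)}] Let $L = T \times \bG_a$, and let $W$ be a normal compactification of $L$ with $\Der(\cO_W) \subset \fl \oplus k\, y\partial_y$. If $G$ is not exceptional, then $h(W) \leq \dim(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L = \bG_m$, then $G \times^L \Der(\cO_{\bP^1}) \cong \cO_A \oplus \cM \oplus \cM^{-1}$, where $\cM \in \Pic^0(A)$ is the class of $G$. So $h(\bP^1) > 1$ if and only if $\cM$ is trivial, that is, $G \cong A \times \bG_m$.

Let $L = T \times \bG_a$, where $T$ may be trivial, and let $\eta \in H^1(A,\cO_A)$ be the class of $G/T$. Then $\eta = 0$ if and only if $\bG_a$ is a direct factor of $G$, that is, $G$ is of type (a). Over an open cover of $A$, choose fiber coordinates $y_i$ on $G/T$. Then $y_i = y_j + \eta_{ij}$, where the cocycle $(\eta_{ij})$ represents $\pm\eta$. Consider a family of local sections $(a_i + b_i y_i + c_i y_i^2)\partial_y$ of the bundle associated with $\Der(\cO_{\bP^1})$. It glues if and only if the $c_i$ are all equal to a constant $c$, and
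\[ b_j - b_i = 2c\,\eta_{ij}, \qquad a_j - a_i = b_i\eta_{ij} + c\,\eta_{ij}^2. \]
The solutions with $c = 0$ and all $b_i = 0$ are the multiples of $\partial_y$. If $\eta = 0$, there are further solutions.

Assume that $\eta \neq 0$. If $c = 0$, then the $b_i$ are equal to a constant $b$ with $b\eta = 0$, so $b = 0$. This proves (ii), since $\ft$ contributes a trivial bundle. If $\charc(k) \neq 2$, the first equation forces $c = 0$. If $\charc(k) = 2$, then the $b_i$ are equal to a constant $b$, and the second equation is solvable exactly when $b\eta + cF\eta = 0$. This proves (i).
\end{proof}

Now assume that $G$ is not exceptional. If $\dim(L) = 1$, let $W$ be the smooth projective model of $L$.

Otherwise, Proposition \ref{prop:lin} yields a smooth compactification $Z$ of $L_{\bar k}$. If $k = \bar k$, put $W := Z$. In general, $Z$ is defined over a finite Galois extension $k'$ of $k$. Let $W$ be the normalization of the closure of $L$ in the Weil restriction $R_{k'/k}(Z)$; in characteristic $0$, replace $W$ with an equivariant resolution. Then $W$ is a normal compactification of $L$, and $W_{\bar k}$ dominates $Z$. Thus $\Der(\cO_{W_{\bar k}}) \subset \Der(\cO_Z)$.

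The number $h(W)$ may be computed over $\bar k$. In all cases $h(W) \leq \dim(L)$, by Proposition \ref{prop:lin} and Lemmas \ref{lem:ind} and \ref{lem:one}. So the compactification $X = G \times^L W$ has the required properties. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Let $G$ be exceptional. Assume that $\Aut^o(X) \cong G$ for a normal projective variety $X$ of dimension at most $n$. To reach a contradiction, we may assume that $k = \bar k$. Then $G$ is commutative, and $L$ is $\bG_m$ or $T \times \bG_a$.

We first show that $X$ is a compactification of $G$. A connected algebraic group that acts faithfully on a variety with a fixed point is linear (see \cite[Prop.~2.1.6]{BSU}). So the reduced neutral component of the stabilizer of any point lies in $L$. It is therefore the product of a subtorus of $L$ and a connected subgroup of $\bG_a$.

A general point has a trivial stabilizer in the maximal torus of $L$, and is not fixed by $\bG_a$. Hence its stabilizer in $G$ is finite, and its orbit is open. Since $G$ is commutative, the scheme-theoretic stabilizer acts trivially on that orbit, and hence on $X$. So it is trivial, which proves our assertion.

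Each prime divisor in $X \setminus G$ defines a $G$-invariant valuation $v$ of $k(G)$. As $X$ is normal, a vector field on $G$ extends to $X$ once it preserves all these valuation rings.

Assume that $\dim(L) = 1$, and put $X_0 := G \times^L \bP^1$. The center of $v$ on $X_0$ is $G$-stable, so it is one of the orbits in $X_0 \setminus G$. These orbits are divisors. Hence the ring of $v$ is a local ring of $X_0$, and $\Der(\cO_{X_0}) \subset \Der(\cO_X)$. By Lemmas \ref{lem:ind} and \ref{lem:one}, $\dim \Der(\cO_X) > n$, a contradiction.

In the remaining case $G = G' \times \bG_a$, where $G'$ is an extension of $A$ by a torus $T$. We show that $y\partial_y$ extends to $X$. The field $k(G)$ is the fraction field of the ring
\[ R = \bigoplus_\chi k(A)[y]\, e_\chi, \]
where $\chi$ runs over the characters of $T$, and $e_\chi \in k(G')$ is an eigenvector of weight $\chi$. Let $h = \sum h_\chi e_\chi \in R$. Each term is a $k$-linear combination of $T$-translates of $h$. Thus $v(h) = \min_\chi v(h_\chi e_\chi)$.

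The restriction of $v$ to $k(A)(y)$ is invariant under $G/T = A \times \bG_a$. So its center on $A \times \bP^1$ is either the whole variety or $A \times \{\infty\}$. It follows that $v = -c \deg_y$ on $k(A)[y]$, for some $c \geq 0$. Since $y\partial_y$ kills the $e_\chi$ and does not raise degrees, we get $v(y\partial_y h) \geq v(h)$ for all $h \in R$. The same inequality follows for all $h \in k(G)$. Hence $y\partial_y \in \Der(\cO_X)$. This field is nonzero and vanishes at $e$, so it does not lie in $\fg$, a contradiction.

It remains to realize $G$ in dimension $n+1$ over $k$. By Lemma \ref{lem:ind}, it suffices to find a normal projective variety $W$ of dimension $\dim(L)+1$ with $\Aut^o(W) = L$, smooth in the cases stated in the theorem.

Every connected group of dimension $1$ is the connected automorphism group scheme of a smooth projective surface, by \cite[\S\S 2.1, 2.2]{Br}. This settles the case $\dim(L) = 1$. Otherwise $L = T \times \bG_a$, where $T$ is a nontrivial torus. Let $W_1$ be such a surface for $\bG_a$. If $\dim(T) \geq 2$, take the product of $W_1$ with the compactification of $T$ given by (i). If $\dim(T) = 1$, let $\bar T$ be its smooth projective model, and $w \in W_1$ a closed point fixed by $\bG_a$. Take the blow-up of $\bar T \times W_1$ along $(\bar T \setminus T) \times \{w\}$. In both cases $\Der(\cO_W) = \fl$. \qed

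\begin{remark}
Multiplying $X$ by curves of genus at least $2$, we realize $G$ in every larger dimension as well.
\end{remark}

\subsection{Proof of Corollary \ref{cor:der}}

Let $G$ be a connected linear algebraic group with Lie algebra $\fg$. If $\fg$ is commutative, we choose $G = \bG_m^n$. Then $G$ is not exceptional in any case. Theorem \ref{thm:main} yields a smooth compactification $X$ of $G$ with $\Der(\cO_X) \cong \fg$. The variety $X$ is birational to $G$, which is unirational, and is rational if $k$ is algebraically closed (see \cite[18.2, 14.14]{Bo}). \qed

\end{document}
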